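\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Every generic wormhole is singular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gannon--Lee theorem says that non-trivial spatial topology forces null geodesic incompleteness, provided the topology is enclosed by an inner trapped surface, as in an asymptotically flat end. We remove this proviso. We show that every globally hyperbolic spacetime whose Cauchy surface has at least two ends contains an inextendible null geodesic without conjugate points. It is therefore null incomplete under the null energy and null generic conditions. In dimension four, assuming the dominant energy condition and a complete Cauchy surface with a topologically tame end, we also drop the generic condition. If such a spacetime is null complete, then either this end is the only one and carries the fundamental group, or a cover of degree at most two is a cylinder, doubly foliated by totally geodesic null hypersurfaces. The proofs use minimal past sets joining two ends and Jang's equation.
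\end{abstract}

\tableofcontents

\section{Introduction}

It is part of the folklore of general relativity that wormholes pinch off. The theorems behind this folklore assume something about the geometry at infinity, or about the null expansion of some surface. We show that the topology is enough.

\begin{theorem}\label{thm:causal}
Let $M$ be a globally hyperbolic spacetime of dimension $n+1\geq3$ whose Cauchy surface has at least two ends. Then $M$ contains an inextendible null geodesic without conjugate points.
\end{theorem}

No curvature assumption enters. The idea is as follows. Among all closed past sets which join the ends at all times, we choose a minimal one, $P$. By minimality, removing the future of an interior point cuts $P$. Hence every interior point emits, within $P$, a light ray to either side (Lemma~\ref{lem:escape}). From the pasts of these rays we assemble compact subsets of the Cauchy surface, and each of these sets emits a past ray. Either one of the past rays continues a future ray, or they converge to a null line.

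A \emph{tame end} of a manifold $S$ is a closed subset $N$ which is a codimension zero submanifold diffeomorphic to $\Sigma\times[0,\infty)$, with $\Sigma$ closed and connected. Nothing is required of the metric on $N$. We say that $N$ \emph{carries the topology} if $S\setminus\Int N$ is compact and $\pi_1(N)\to\pi_1(S)$ is onto. This is the conclusion of the Gannon--Lee theorem.

\begin{corollary}\label{cor:generic}
Let $M$ be a null geodesically complete, globally hyperbolic spacetime of dimension $n+1\ge3$ with Cauchy surface $S$. Assume the null energy and null generic conditions. Then,
\begin{enumerate}[(1)]
\item Every connected cover of $S$ has at most one end,
\item Every tame end of $S$ carries the topology,
\item $H_{n-1}(S;\Z)=0$ if $S$ is non-compact and orientable.
\end{enumerate}
\end{corollary}

In dimension four, we also determine the non-generic exceptions. We call $M$ a \emph{null cylinder} if its Cauchy surface is the product of $\R$ and a closed manifold, and if $M$ has two transversal foliations by achronal, totally geodesic null hypersurfaces whose cross-sections are compact and all isometric.

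\begin{theorem}\label{thm:rigid}
Let $M$ be a null geodesically complete, globally hyperbolic spacetime of dimension four satisfying the dominant energy condition. Let $S$ be a complete spacelike Cauchy surface with a tame end $N$. Then, one of the following holds.
\begin{enumerate}[(a)]
\item $N$ carries the topology.
\item $M$ or a double cover of $M$ is a null cylinder.
\end{enumerate}
In particular, $S$ has at most two ends.
\end{theorem}

For the proof, we compare $P$ with a minimal future set $F$. If they overlap, we find a separating totally geodesic null hypersurface with compact cross-section, and this makes $M$ a null cylinder. If they do not, we use $F$ and the pasts of two rays in $P$ as barriers for Jang's equation. After a conformal perturbation, this gives a complete stable marginally trapped surface with two ends which passes through a region where the energy condition is strict. No such surface exists.

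\begin{corollary}\label{cor:sphere}
If, in Theorem~\ref{thm:rigid}, the end $N$ is diffeomorphic to $S^2\times[0,\infty)$, then $S$ is diffeomorphic to $\R^3$, to $\R\times S^2$, or to $\R P^3$ minus a point.
\end{corollary}

\subsection{Context of the main results}

A complete open manifold of positive Ricci curvature has one end \cite{GM}. With non-negative Ricci curvature, two ends force a splitting \cite{CG}, and the codimension one homology is known \cite{ShS}. Corollary~\ref{cor:generic} and Theorem~\ref{thm:rigid} are spacetime counterparts of these results.

The Riemannian proofs start from a line joining two ends. It exists because minimizing segments between the ends pass through a fixed compact set. In a spacetime, the neck between the ends is not compact in time. Achronal segments may cross it later and later, or earlier and earlier, and so fail to converge. Horizons along the neck are the source of this difficulty. Horizons are also the difficulty in Bartnik's splitting conjecture for compact Cauchy surfaces, for which we refer to the recent papers \cite{Min,Bar}. We do not use these results.

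Our theorems require completeness in both time directions, and this is necessary (Example~\ref{ex:half}). We do not know whether Theorem~\ref{thm:rigid} holds in higher dimensions, under the null energy condition alone, or without completeness of $S$.

\subsection{History of the problem}

Gannon \cite{Gan} and Lee \cite{Lee} obtained their theorem by running Penrose's argument \cite{Pen} in a covering spacetime. Since then, most of the hypotheses have been relaxed.
\begin{itemize}
\item The enclosing surface may have any topology and dimension \cite{CS}.
\item Global hyperbolicity can be replaced by past reflectivity of the covers, together with a product structure \cite{MCS}.
\item The metric may have low regularity, and the assumptions may be synthetic \cite{SS,BR}.
\item The enclosing surface may satisfy weak instead of strict inequalities for its expansions, at the price of rigid exceptions \cite{GL2}. The inequality can also be replaced by the existence of focal points \cite{GL1}.
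\end{itemize}
All these versions start from a compact surface whose ingoing light rays are assumed to converge in some sense. Likewise, topological censorship \cite{FSW} starts from an asymptotic region. To our knowledge, it has been open whether such a hypothesis is needed at all. The closest earlier work is the rigidity paper \cite{GL2} of Galloway and Ling.

Several of our tools are borrowed. We use Galloway's null splitting theorem \cite{Gal}, and foliations by surfaces of constant expansion as in \cite{AMS,Gal2,GL2}. The construction of marginally trapped surfaces from Jang's equation is due to Schoen and Yau, Andersson and Metzger, and Eichmair \cite{SY,AM,Eic}. Conformal perturbations which make a curvature inequality strict outside a small ball were used for minimal surfaces in \cite{Liu,CEM}. The bookkeeping of ends by partitions $(X,Y,K)$ is as in \cite{HM}.

\subsection{Plan of the article}

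Section~\ref{sec:setup} collects facts on past sets and null hypersurfaces. Theorem~\ref{thm:causal} and Corollary~\ref{cor:generic} are proved in Section~\ref{sec:span}. Section~\ref{sec:split} gives a criterion for being a null cylinder, and Section~\ref{sec:jang} constructs marginally trapped surfaces between rough barriers. These are combined in Section~\ref{sec:rigid} to prove Theorem~\ref{thm:rigid}. Section~\ref{sec:examples} contains examples.

\section{Setup and basic facts}\label{sec:setup}

All spacetimes are smooth, connected and globally hyperbolic, of dimension $n+1\geq 3$. By \cite{BS}, we can write $M=\R\times S$ and $g=-\beta^2dt^2+h_t$, where all slices are Cauchy and $\{t=0\}$ is any prescribed smooth spacelike Cauchy surface. We identify $S$ with $\{t=0\}$. For $A\subset M$, we write
\[
A_t:=\{p\in S:(t,p)\in A\}.
\]
For compact $C$, the sets $J^\pm(C)$ are closed and meet every slab $\{|t|\leq T\}$ in a compact set. Causal curves which are parametrized by $t$ and meet a fixed compact set subconverge to a causal curve \cite{BEE}. A \emph{ray} is an achronal null geodesic which is inextendible in one direction, and a \emph{line} is one which is inextendible in both. We freely use the time duals of all statements.

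The null energy condition (NEC) is $\operatorname{Ric}(\ell,\ell)\geq0$ for null $\ell$. The null generic condition asks that $R(\cdot,\gamma')\gamma'$ be non-zero on $\gamma'^\perp/\gamma'$ somewhere along every inextendible null geodesic $\gamma$. Let $h=h_0$, and let $k$ be the second fundamental form of $S$ with respect to the future unit normal $\mathbf n$. We set
\[
2\mu:=R_h+(\tr k)^2-|k|^2,\qquad J:=\dv k-d\tr k.
\]
The dominant energy condition on the Einstein tensor implies the NEC and $\mu\geq|J|$.

A hypersurface $W\subset S$ with unit normal $\nu$ has \emph{expansion} $\theta=\dv_W\nu+\tr_Wk$ in the null direction $\mathbf n+\nu$. It is \emph{marginal} if $\theta=0$. Boundaries of open sets carry the outward normal. We write $\theta[\varphi]$ for the expansion of the level sets of a function $\varphi$, with $\nu=\nabla\varphi/|\nabla\varphi|$.

\subsection{Past sets}

A \emph{closed past set} is a closed set $Q=J^-(Q)$. Its interior is $I^-(Q)$, its boundary is achronal, and $Q=\{t\leq t_Q\}$ for a continuous $t_Q:S\to[-\infty,\infty]$. We call $Q$ \emph{persistent} if every point of $Q$ is the start of a future inextendible causal curve in $Q$. If the point lies in $\partial Q$, the curve is a ray in $\partial Q$. Projecting these curves to $S$ shows that $Q_t$ is the closure of $(\Int Q)_t$.

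For a future inextendible causal curve $\gamma$, we set $Q^-(\gamma):=\overline{I^-(\gamma)}$. By the limit curve theorem, this is a persistent past set. Its interior is $I^-(\gamma)$. The slices of $I^-(\gamma)$, and hence those of $Q^-(\gamma)$, are connected, again by projecting causal curves. Dually, $Q^+(\sigma):=\overline{I^+(\sigma)}$ for past inextendible $\sigma$.

The first lemma is the causal part of Penrose's argument.

\begin{lemma}\label{lem:ray}
Let $A\subset S$ be closed and non-empty, with compact boundary, and assume $S\setminus A$ is not relatively compact. Then there is a past ray $\sigma$ starting on $\partial A$ with $I^+(\sigma)\cap A=\emptyset$.
\end{lemma}
\begin{proof}
For $j>0$, the closed set $J^-(A)_{-j}=A\cup J^-(\partial A)_{-j}$ is neither empty nor all of $S$. A boundary point of it is joined to $\partial A$ by a causal curve which avoids $I^-(A)$. We let $j\to\infty$ and take a limit curve.
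\end{proof}

For the rest of this section, \emph{$M$ is null complete and satisfies the NEC}.

A \emph{support} of a function $a$ at $p$ is a smooth function $\varphi\leq a$ near $p$ with $\varphi(p)=a(p)$. A family of supports is \emph{controlled} if $|\nabla\varphi|$, $|\nabla\varphi|^{-1}$ and $|\nabla^2\varphi|$ at $p$ are bounded uniformly for $p$ in compact subsets of $S$.

\begin{lemma}\label{lem:support}
Let $Q$ be a persistent past set. There is a continuous function $C$ on $S$ such that, for all $p$ with $s:=t_Q(p)\in[0,1]$ and all $\eps>0$, the function $t_Q$ has a controlled support $\varphi$ at $p$ with
\[
\theta[\varphi](p)\geq-C(p)s-\eps .
\]
\end{lemma}
\begin{proof}
Let $\gamma:[0,\infty)\to\partial Q$ be an affinely parametrized ray from $(s,p)$ whose initial velocity has spatial part of unit length. It has no cut points. So for $r>0$, the cone $\partial J^-(\gamma(r))$ is a smooth graph $t=\varphi_r$ near $(s,p)$. The $\varphi_r$ are supports of $t_Q$, increase with $r$, and agree along the projection of $\gamma$. Their common $h_s$-gradient at $p$ has length $1/\beta$ and points along this projection.

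Let $\theta_s$ be the expansion in the slice $\{t=s\}$. The Raychaudhuri equation gives $\theta_s[\varphi_r](p)\geq-(n-1)/r$. For a small $r_0$, chosen locally uniformly, the supports $\varphi_{r_0}$ are controlled. For $r>r_0$, the Hessian of $\varphi_r-\varphi_{r_0}$ at $p$ is non-negative and has the gradient direction in its kernel. Hence its trace is $\beta^{-1}(\theta_s[\varphi_r]-\theta_s[\varphi_{r_0}])$.

Fix $r>r_0+(n-1)/\eps$, and let $\varphi$ be the first function on the segment from $\varphi_{r_0}$ to $\varphi_r$ with $\theta_s[\varphi](p)\geq-\eps$. By the trace formula, $\varphi$ is controlled. Therefore $\theta[\varphi]-\theta_s[\varphi]=O(s)$ at $p$, locally uniformly.
\end{proof}

We need the following one-sided version of the maximum principle in \cite{Gal}.

\begin{lemma}\label{lem:max}
Let $Q$ be a persistent past set. Let $W\subset S$ be a smooth hypersurface with $\theta\leq0$, and let $p\in W\cap Q_0$. Assume that near $p$, the set $Q_0$ lies on the closed side of $W$ into which $\nu$ points. Then, near $p$, we have $W\subset Q_0$ and $\theta=0$, and the future null geodesics in direction $\mathbf n+\nu$ lie in $Q$.
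\end{lemma}
\begin{proof}
Suppose any smooth hypersurface touches $Q_0$ in this way. The supports in Lemma~\ref{lem:support} at the contact point have $s=0$ and $\{\varphi>0\}\subset Q_0$. So the ray in $\partial Q$ has direction $\mathbf n+\nu$, and
\begin{equation}\label{eq:touch}
\theta\geq0\quad\text{at the contact point.}
\end{equation}
It remains to show that $W\cap Q_0$ is a neighborhood of $p$ in $W$. We use Hopf's argument. If it is not, there is a closed coordinate ball $\{r\leq R\}\subset W$ near $p$ which meets $Q_0$ in exactly one point $p'$, lying on its boundary.

Let $y$ be the signed distance from $W$, and let $L$ be the linearization of $\theta$ for normal graphs. It is elliptic with principal part $-\Delta_W$. For large $\lambda$, the function $v=e^{-\lambda r^2}-e^{-\lambda R^2}$ has $Lv(p')<0$. Choose a closed disc $D$ around $p'$ so small that $L(v-c)<0$ on $D$ for all $c\in[0,\max_Dv]$, and fix a small $y_0>0$.

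For small $\eps$, consider $y-\eps v$ on $Q_0\cap(D\times[0,y_0])$. It vanishes at $p'$, and it is positive over $\partial D$ and at $y=y_0$. So it has a local minimum on $Q_0$, with value $-\eps c$ for some $c\in[0,\max_Dv]$. The graph $y=\eps(v-c)$ touches $Q_0$ there. Its expansion is at most $\eps L(v-c)+O(\eps^2)<0$, contradicting \eqref{eq:touch}.
\end{proof}

\subsection{Walls}

\begin{theorem}[Galloway, {\cite[Theorem IV.1 and the accompanying remark]{Gal}}]\label{thm:galloway}
Let $\eta$ be a line in a null complete spacetime satisfying the NEC. The components of $\partial I^-(\eta)$ and $\partial I^+(\eta)$ containing $\eta$ agree. They form a smooth, closed, achronal, totally geodesic null hypersurface $H(\eta)$.
\end{theorem}

Let $H=H(\eta)$. Flowing along the generators gives $H\cong\R\times H_0$. So the $H_t$ are connected, and all cross-sections are isometric. Two such hypersurfaces which are tangent at a point coincide, being totally geodesic. In particular, $H=H(\eta')$ for every generator $\eta'$ of $H$.

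\begin{definition}
We call $H=H(\eta)$ a \emph{wall} if $H_0$ is compact. A wall is \emph{essential} if $H_0$ separates $S$ into two parts, neither of which is relatively compact.
\end{definition}

If $H$ is a wall and $H_0$ separates $S$, then $H$ separates $M$ into a \emph{past side} and a \emph{future side}. Future directed causal curves can only pass from the first to the second.

\begin{lemma}\label{lem:walls}
Let $H$ be a wall.
\begin{enumerate}[(1)]
\item If $z\in I^-(H)$, then $H\cap\{t\geq T\}\subset I^+(z)$ for some $T$.
\item If a wall $H'\neq H$ meets $H$, then they intersect transversally in a common cross-section. If moreover $H$ is essential, then so is $H'$. The two walls then divide the ends of $S$ in the same way, with past and future sides interchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Every generator $\eta'$ has $H\subset\overline{I^-(\eta')}$, and so enters $I^+(z)$. Now (1) follows from compactness of $H_0$.

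In (2), the intersection is transversal, so $H'$ meets both $I^-(H)$ and $I^+(H)$. By (1), its dual, and achronality of $H'$, the intersection is compact. By transversality and achronality, it meets each generator of either wall at most once. Its projections to $H_0$ and $H_0'$ are open with compact image, hence onto. So it is a common cross-section.

It follows that $H_0$ and $H'_0$ are homologous mod 2. If $H$ is essential, then $H'_0$ therefore separates $S$ and divides the ends in the same way. At late times, each wall lies on the future side of the other. The past sides are then disjoint, so they contain different ends.
\end{proof}

\section{Spanning past sets and conjugate points}\label{sec:span}

In this section, curvature is used only for Corollary~\ref{cor:generic}.

\subsection{Minimal spanning past sets}

Fix two disjoint, non-empty, closed sets $E_1,E_2$ of ends of $S$.

\begin{definition}
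A \emph{partition} is a decomposition $S=X\sqcup Y\sqcup K$ where $K$ is compact and $X,Y$ are open neighborhoods of $E_1,E_2$, respectively. A closed past set $P$ \emph{spans} $(E_1,E_2)$ if $P_t\cap K\neq\emptyset$ for all $t$ and all partitions $(X,Y,K)$.
\end{definition}

\begin{lemma}\label{lem:minimal}
There is a spanning closed past set $P$ which is minimal under inclusion. Every such $P$ is persistent.
\end{lemma}
\begin{proof}
As $S$ is connected, $M$ spans. By compactness of $K$, the intersection of a chain of spanning sets spans. So Zorn's lemma applies.

Let $P'$ be the set of starting points of future inextendible causal curves in $P$. This is a closed past set, and it contains $\R\times\bigcap_tP_t$. By compactness, $\bigcap_tP_t$ meets every $K$. So $P'$ spans, and $P'=P$.
\end{proof}

\begin{lemma}\label{lem:front}
Let $P$ span, let $(X,Y,K)$ be a partition, and let $C\subset S$ be compact with $P_t\cap K\subset\Int C$. Then $P_t$ meets $X\cap\partial C$.
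\end{lemma}
\begin{proof}
Let $O=X\setminus C$. Then $(O,S\setminus\overline O,\partial O)$ is a partition, and $\partial O\subset(X\cap\partial C)\cup(K\setminus\Int C)$.
\end{proof}

The next lemma is the main use of minimality.

\begin{lemma}\label{lem:escape}
Let $P$ be minimal spanning and $x\in\Int P$. Then there are a partition $(X,Y,K)$ and $T>\max(0,t(x))$ such that
\begin{equation}\label{eq:cut}
P\cap([T,\infty)\times K)\subset I^+(x).
\end{equation}
Moreover, there is a future ray $\gamma$ from $x$ with $Q^-(\gamma)\subset P\setminus I^+(x)$ and $Q^-(\gamma)_t\subset X$ for all $t\geq T$. Every slice of $Q^-(\gamma)$ lies in $X$ up to a relatively compact set. The same holds with $Y$ in place of $X$.
\end{lemma}
\begin{proof}
The closed past set $P\setminus I^+(x)$ is a proper subset of $P$, so it does not span. As its slices decrease, this gives \eqref{eq:cut}.

For $t\geq T$, apply Lemma~\ref{lem:front} with $C=J^+(x)_t$. We get a causal curve in $P\setminus I^+(x)$ from $x$ to a point of $\{t\}\times X$. By \eqref{eq:cut}, it lies over $X$ from time $T$ on. As $t\to\infty$, these curves subconverge to a ray $\gamma$ with the same two properties.

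The slices of $Q^-(\gamma)\subset P\setminus I^+(x)$ are connected, and they avoid $K$ for $t\geq T$. Hence they lie in $X$ for $t\ge T$. For $s<T$, the set $Q^-(\gamma)_s\setminus X$ lies in the compact set $J^-([s,T]\times K)_s$.
\end{proof}

We say that such a ray \emph{escapes into $X$}, or into $Y$, respectively.

\subsection{A null geodesic without conjugate points}

\begin{proof}[Proof of Theorem~\ref{thm:causal}]
Write $S=X\sqcup Y\sqcup K$ with $K$ compact and with $X,Y$ open and not relatively compact. Let $E_1,E_2$ be the ends in $X$ and in $Y$. Then any two partitions agree outside a compact set. Let $P$ be minimal spanning.

Choose a dense sequence in $\Int P$. For each of its points, take the two rays from Lemma~\ref{lem:escape}. Let $Q_j^X$ be the union of the sets $Q^-(\gamma)$ over the first $j$ rays escaping towards $E_1$, and define $Q_j^Y$ in the same way for $E_2$. These are persistent subsets of $P$, and every point of $\Int P$ lies in both of them for large $j$. We set
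\[
A_j:=\big((Q_j^Y)_0\cap X\big)\cup\big(P_0\cap K\big)\cup\big((Q_j^X)_0\cap Y\big).
\]
This set is non-empty and closed, and it is compact by Lemma~\ref{lem:escape}. Every point of $(\Int P)_0$ lies in $A_j$ for large $j$. By Lemma~\ref{lem:ray}, there is a past ray $\sigma_j$ from some $p_j\in\partial A_j$ with $I^+(\sigma_j)\cap A_j=\emptyset$.

\emph{Case 1: $p_j\notin K$ for some $j$.} Say $p_j\in X$. Then $p_j\in\partial Q_j^Y$, so there is a future ray $\lambda\subset Q_j^Y$ from $p_j$. We have $I^-(\lambda)_0\cap X\subset A_j$. Hence no timelike curve from $\sigma_j$ to $\lambda$ crosses $S$ in the neighborhood $X$ of $p_j$. If $\sigma_j\cup\lambda$ had a corner or a pair of conjugate points, a long segment of it could be deformed, with fixed endpoints, to an arbitrarily close timelike curve \cite[Propositions 10.46 and 10.48]{ON}. So $\sigma_j\cup\lambda$ is an inextendible null geodesic without conjugate points.

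\emph{Case 2: $p_j\in K$ for all $j$.} Along a subsequence, $\sigma_j$ converges to a past ray $\sigma$ from some $p\in P_0\cap K$. A point of $I^+(\sigma)\cap(\Int P)_0$ would lie in $I^+(\sigma_j)\cap A_j$ for large $j$, so there is none. Let $\lambda$ be a future inextendible causal curve in $P$ from $p$. A timelike curve between two points of $\sigma\cup\lambda$ would give one from a point of $\sigma$ with $t<0$ to a point of $\lambda$ with $t>0$. This curve would cross $S$ in $I^+(\sigma)\cap(\Int P)_0$. So $\sigma\cup\lambda$ is a line, and lines have no conjugate points.
\end{proof}

\subsection{Consequences for the topology}

\begin{lemma}\label{lem:cover}
Let $N$ be a tame end of $S$, and let $\widehat S\to S$ be the cover associated with the image $\Gamma$ of $\pi_1(N)$. Then $N$ lifts to a tame end $\widehat N$, and $\pi_1(\widehat N)\to\pi_1(\widehat S)$ is onto. If $N$ does not carry the topology, then $\widehat S$ has at least two ends.
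\end{lemma}
\begin{proof}
The first claim is the lifting criterion. If $\widehat S$ has one end, then $\widehat S\setminus\Int\widehat N$ is compact. All components of the preimage of $N$ are closed and non-compact, so $\widehat N$ is the only one. Thus the cover is trivial, and $N$ carries the topology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The hypotheses pass to covers. They imply that every inextendible null geodesic has conjugate points, see \cite[Proposition 4.4.5]{HE} and \cite[Chapter 12]{BEE}. So (1) follows from Theorem~\ref{thm:causal}, and (2) from Lemma~\ref{lem:cover}.

If $H_{n-1}(S;\Z)\neq0$, then some closed connected oriented hypersurface is not null-homologous. If it separates, then $S$ has at least two ends. Otherwise, the infinite cyclic cover dual to it has at least two ends. This proves (3).
\end{proof}

\section{Essential walls and splitting}\label{sec:split}

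In this section, $M$ is null complete and satisfies the NEC. We show that a single essential wall determines the structure of $M$.

\subsection{Walls come in families}

\begin{lemma}\label{lem:signed}
Let $\Sigma\subset S$ be a closed connected hypersurface which separates $S$ into two parts, neither relatively compact. If $\theta\leq0$ on $\Sigma$, or $\theta\geq0$ on $\Sigma$, then $\Sigma=H_0$ for an essential wall $H$ with generators $\mathbf n+\nu$.
\end{lemma}
\begin{proof}
Let $S^\pm$ be the closed sides, with $\nu$ pointing into $S^+$. By time duality, we may assume $\theta\leq0$. The dual of Lemma~\ref{lem:ray} gives a future ray $\gamma$ from $\Sigma$ with $Q^-(\gamma)_0\subset S^+$. By Lemma~\ref{lem:max}, $\Sigma\subset Q^-(\gamma)$.

Lemma~\ref{lem:ray} gives a past ray $\sigma$ from some $p\in\Sigma$ with $I^+(\sigma)\cap S^+=\emptyset$. We continue it by a future inextendible causal curve in $Q^-(\gamma)$. As in Case 2 above, the result is a line $\eta$. Now $p\in Q^-(\eta)_0\subset S^+$, so Lemma~\ref{lem:max} gives $\Sigma\subset\partial I^-(\eta)$. By connectedness, $\Sigma=H(\eta)_0$.
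\end{proof}

\begin{lemma}\label{lem:family}
Let $H$ be an essential wall and $t\in\R$. Then a neighborhood of $\{t\}\times H_t$ is smoothly foliated by essential walls which have the same ends on their past sides as $H$.
\end{lemma}
\begin{proof}
We may take $t=0$. Let $L$ be the linearization of $\theta$ at $\Sigma=H_0$. It has a simple real eigenvalue $\lambda$ for which $L$ and $L^*$ have positive eigenfunctions $\phi$ and $\phi^*$, see \cite{AMS}. If $\lambda\neq0$, the graph of $\eps\phi$ has strictly signed expansion, contradicting Lemma~\ref{lem:signed}.

So $\lambda=0$, and $(f,c)\mapsto(Lf-c,\int f)$ is an isomorphism from $C^{2,\alpha}\times\R$ to $C^{0,\alpha}\times\R$. The implicit function theorem gives a smooth family of graphs of constant expansion whose initial velocity is a positive multiple of $\phi$. By Lemma~\ref{lem:signed}, each of them is a section of an essential wall.
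\end{proof}

\begin{lemma}\label{lem:transversal}
If there is an essential wall, then there are two distinct essential walls which meet.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:family}, there are a point $x$ and walls $H^\pm$ of one family with $x\in I^+(H^-)\cap I^-(H^+)$. They are disjoint by Lemma~\ref{lem:walls}(2). So the future side $U^+$ of $H^+$ lies in the future side of $H^-$. Let $U^-$ be the past side of $H^-$. By Lemma~\ref{lem:walls}(1), there is $T>|t(x)|$ with
\[
H^+\cap\{t\geq T\}\subset I^+(x),\qquad H^-\cap\{t\leq-T\}\subset I^-(x).
\]

The slices of $U^-$ are connected and not relatively compact. So $U^-$ meets $\partial J^-(x)$ at all times $t\leq-T$. The null geodesics from $x$ to these points subconverge to a past ray $\sigma$ which lies in $U^-$ for $t\leq-T$. The set $G=Q^+(\sigma)$ avoids $I^-(x)$ and has connected slices. Hence $G\cap\{t\leq-T\}\subset U^-$.

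It follows that $G_t\cap U^+_t$ is relatively compact for each $t$. As $G\supset I^+(x)$, the boundary $\partial G$ meets $U^+$ at all times $t\geq T$. The past rays in $\partial G$ from these points lie in $U^+$ at time $T$ and in $U^-$ at time $-T$. So they cross the compact set $C=H^-\cap\{|t|\leq T\}$, and they subconverge to a line $\eta\subset\partial G$.

The hypersurface $H(\eta)\subset Q^+(\eta)\cap Q^-(\eta)$ avoids $I^-(x)$ and $I^+(x)$. Its slices are connected, so it lies in $U^\pm$ at time $\pm T$. Thus all its generators meet $C$. So $H(\eta)$ is a wall crossing $H^-$, and it is essential by Lemma~\ref{lem:walls}(2).
\end{proof}

\subsection{The splitting}

\begin{proposition}\label{prop:split}
If $(S,h)$ is complete and there is an essential wall, then $M$ is a null cylinder.
\end{proposition}
\begin{proof}
Take two walls as in Lemma~\ref{lem:transversal}, with common cross-section $\Sigma$. Consider all essential walls which divide the ends as these do and whose sections are isometric to $\Sigma$. They are of two types, according to which ends lie on the past side. By Lemma~\ref{lem:walls}(2), distinct walls of the same type are disjoint. Let $\mathcal U\neq\emptyset$ be the set of points lying on walls of both types.

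We first show that $\mathcal U$ is open. Let $x\in H\cap H'$, where $H,H'$ have different types. By Lemma~\ref{lem:family}, every point near $x$ lies on a wall close to $H$ and on a wall close to $H'$. These cross $H'$ and $H$, respectively. So their sections are isometric to $\Sigma$.

We next show that $\mathcal U$ is closed. Let $x_j\to x$, with $x_j$ on walls $H^j$ of one type. The sections $H^j_0$ have the same diameter and meet a fixed compact set. By completeness, they stay in a compact set. Near each of its points, $H^j$ contains the exponential image of a ball of uniform size in a null hyperplane. By achronality, it has no other points in a uniform neighborhood. So a subsequence of $H^j_0$ converges smoothly, with multiplicity one, to a marginal hypersurface which is isometric to $\Sigma$ and divides the ends in the same way. By Lemma~\ref{lem:signed}, it generates a wall of the given type, and this wall contains $x$.

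Hence $\mathcal U=M$, and we have the two foliations. The sections of the walls of one type foliate $S$, and by Lemma~\ref{lem:family} they are the fibres of a bundle over a connected one-manifold. As $S$ is non-compact, $S\cong\R\times\Sigma$.
\end{proof}

\section{Marginal surfaces between rough barriers}\label{sec:jang}

In this section, $(S,h,k)$ is any three-dimensional initial data set. Our barriers are neither smooth nor compact, and they may touch. So we adapt the construction of \cite{SY,AM,Eic}, which is surveyed in \cite{AEM}. We use three known facts.

\begin{enumerate}[(F1)]
\item Let $\Lambda\geq0$ be continuous on $S$. A set $U\subset S\times\R$ is \emph{$\Lambda$-minimizing} if no compactly supported modification $U'$ lowers its perimeter by more than $\int_{U\triangle U'}\Lambda$. As the dimension is at most seven, such sets have $C^{1,\alpha}$ boundary. Every sequence of them subconverges to a $\Lambda$-minimizing set, and the boundaries converge locally in $C^1$ with multiplicity one. The metrics may vary in a smoothly convergent sequence. See \cite[Appendix A]{Eic} and \cite{Mag}. We call $\Omega\subset S$ $\Lambda$-minimizing if $\Omega\times\R$ is.

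\item For a function $f$, let $v=\sqrt{1+|\nabla f|^2}$ and
\[
\mathcal J(f):=\Big(h^{ij}-\frac{f^if^j}{v^2}\Big)\Big(k_{ij}-\frac{\nabla_i\nabla_jf}{v}\Big).
\]
This is the expansion of the boundary of $\{z<f\}$ in the product data on $S\times\R$. For any data on a closed manifold and any $\tau>0$, the equation $\mathcal J(f)+\tau f=0$ has a smooth solution. This follows from the continuity method and the maximum principle bounds for $\tau f$ and $\tau\nabla f$ in \cite[Section 4]{SY}.

\item Let $W$ be a complete connected surface with Gauss curvature $\kappa$ and at least two ends. Let $\rho\geq0$ be continuous. If $\int\rho\zeta^2\leq\int(|\nabla\zeta|^2+\kappa\zeta^2)$ for all $\zeta\in C_c^\infty(W)$, then $\rho=0$. For orientable $W$, this is contained in \cite[Theorem 1.2]{BC}. In general, the inequality lifts to the orientation cover \cite[Theorem 1]{FCS}.
\end{enumerate}

\begin{proposition}\label{prop:jang}
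Let $a,b:S\to[0,1]$ be continuous with $ab=0$. Let $q:S\to\R$ be continuous, positive on $\{a>0\}$ and negative on $\{b>0\}$. Assume that
\begin{itemize}
\item at all points with $0<a<1$, the function $a$ has controlled supports with $\theta[\varphi]\geq-q/2$,
\item at all points with $0<b<1$, the function $b$ has controlled supports with $\theta[-\varphi]\leq-q/2$.
\end{itemize}
Then there is an open set $\Omega\subset S$ with $C^1$ boundary such that
\begin{enumerate}[(1)]
\item $\{b>0\}\subset\Omega$ and $\Omega\cap\{a>0\}=\emptyset$,
\item $\theta=-q$ weakly on $\partial\Omega$,
\item $\Omega$ is $\Lambda$-minimizing, where $\Lambda$ depends only on $a$, $b$, and local bounds for the geometry of $h$, for $|k|$ and for $|q|$,
\item Every component $W$ of $\partial\Omega$ which avoids $\supp q$ is smooth, and
\[
\int_W(\mu-|J|)\zeta^2\leq\int_W\big(|\nabla\zeta|^2+\kappa\zeta^2\big)\quad\text{for all }\zeta\in C_c^\infty(W).
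\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D_j$ be an exhaustion of $S$ by compact domains. We extend the data from a neighborhood of $D_j$ to a closed manifold. For a smooth function $q_j$, chosen below, we apply (F2) to $k+\frac12q_jh$. This gives a solution of
\begin{equation}\label{eq:jang}
\mathcal J(f)+mq_j+\tau f=0,\qquad m:=1+\frac1{2v^2}\in\Big[1,\frac32\Big].
\end{equation}
Lower a ball in $S\times\R$ of small radius $r$, centered above $p$, until it touches the graph over a point $p'$. Then $f(p)\leq f(p')$, and the mean curvature of the graph at the contact point is at least $-4/r$. So
\begin{equation}\label{eq:ball}
\tau f(p)\leq\sup_{B_r(p)}\Big(\frac4r+2|k|-mq_j\Big).
\end{equation}
A ball from below gives the corresponding lower bound.

\emph{Choice of $q_j$.} We first add $C\cdot\big((a-\frac12)_+-(b-\frac12)_+\big)$ to $q$, where $C$ is a large continuous function. We choose it so that every point with $a=1$ has a small ball $B_r$ on which $q\geq2+4/r+2|k|$, and likewise for $b$ and $-q$. This preserves the hypotheses and does not affect the conclusions.

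Let $\eps=1/j<1/2$ and $G=D_j\cap\{a\geq\eps\}$. We choose $q_j$ such that
\begin{itemize}
\item on $D_{j-1}$, we have $|q_j-q|\leq\eps$, and $q_j=0$ wherever $q=0$,
\item $q_j\geq3q/4$ on $G$,
\item $q_j$ is so large near $G\cap(\partial D_j\cup\{a=1\})$ that \eqref{eq:ball} gives $\tau f\leq-1$ on this set.
\end{itemize}
We impose the symmetric conditions on $D_j\cap\{b\geq\eps\}$, which is disjoint from $G$.

\emph{The barriers.} Let $\delta=\min(\frac12,\frac1{16}\min_Gq)$. By \eqref{eq:ball}, $\tau f$ is bounded independently of $\tau$. Choose a smooth $\psi:[\eps,1]\to[-2\delta,\infty)$ with $\psi'<0$, with $\psi(2\eps)=-\delta$, and with $\psi(\eps)$ above this bound. We claim that $\tau f\leq\psi(a)$ on $G$ for small $\tau$.

Otherwise, $\tau f-\psi(a)$ has a positive maximum on $G$, at a point $p\in\Int D_j$ with $\eps<a(p)<1$. Let $\varphi$ be the support at $p$. As $\psi$ decreases, $f-\psi(\varphi)/\tau$ has a local maximum at $p$. So at $p$,
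\[
\mathcal J(f)\geq\mathcal J(\psi(\varphi)/\tau)=\theta[\varphi]+o(1)\quad\text{as }\tau\to0.
\]
The error is uniform in $p$ because the supports are controlled. Now \eqref{eq:jang} gives $0\geq q(p)/4-2\delta+o(1)$, a contradiction.

The argument for $b$ is symmetric. So there are $\tau_j\to0$ and solutions $f_j$ with $f_j\leq-j$ on $D_j\cap\{a\geq2/j\}$ and $f_j\geq j$ on $D_j\cap\{b\geq2/j\}$.

\emph{The limit.} By \eqref{eq:jang} and \eqref{eq:ball}, the unit vector fields $(-\nabla f_j,1)/v$ on $S\times\R$ have divergence bounded locally in $S$, uniformly for large $j$. By the divergence theorem, the subgraphs of $f_j$ are $\Lambda$-minimizing over any compact set for large $j$, with $\Lambda$ as in (3). By (F1), they subconverge to a set $U$. The upward translates of $U$ increase, and converge to a $\Lambda$-minimizing set $\Omega\times\R$. This proves (1) and (3). The graphs have expansion $-mq_j-\tau_jz$, and $m=1$ on vertical hypersurfaces. So (2) follows from $C^1$ convergence.

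\emph{Stability.} Over $S\setminus\supp q$, the graphs satisfy $\theta=-\tau_jz$, and both limits are smooth by elliptic regularity. Translating a graph vertically gives $L(1/v)=\tau_j(1-v^{-2})\geq0$, where $L$ is the linearization of $\theta$. By \cite{AMS},
\[
L=-\Delta+2\langle\xi,\nabla\cdot\rangle+\tfrac12R-\mu-J(\nu)-\tfrac12|\chi|^2+\dv\xi-|\xi|^2+O(|\theta|+\theta^2).
\]
Here $R$ is the scalar curvature of the graph, $\chi$ is its null second fundamental form, and $\xi$ is a tangent vector field. As in \cite{SY,GS}, we multiply $L(1/v)\geq0$ by $v\zeta^2$, integrate by parts and complete the square. This gives
\[
\int\big(\mu-|J|-O(|\theta|+\theta^2)\big)\zeta^2\leq\int\big(|\nabla\zeta|^2+\tfrac12R\zeta^2\big).
\]
The inequality passes to $\partial U$, without the error term, and then to $W\times\R$. Long cutoffs in the $\R$ direction give (4).
\end{proof}

\section{Rigidity in dimension four}\label{sec:rigid}

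The main step towards Theorem~\ref{thm:rigid} is the following.

\begin{proposition}\label{prop:wall}
Under the hypotheses of Theorem~\ref{thm:rigid}, assume that $\pi_1(N)\to\pi_1(S)$ is onto and that $S$ has at least two ends. Then there is an essential wall.
\end{proposition}

Until the end of its proof, \emph{we assume these hypotheses and suppose that there is no essential wall}. Let $e_1$ be the end given by $N$, and let $N_r=\Sigma\times[r,\infty)$. Every loop in $S$ can be moved into $N_r$. By mod 2 intersection theory, this has the following consequence.
\begin{equation}\label{eq:mod2}
\parbox{0.85\textwidth}{If a properly embedded surface avoids some $N_r$, then there is a locally constant $\Z_2$-valued function on its complement which jumps across all of it.}
\end{equation}
In particular, every wall separates $M$.

\subsection{Rays with non-compact pasts}

\begin{lemma}\label{lem:compact}
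Let $\gamma$ be a future ray with $Q^-(\gamma)_0$ compact. Then there is a wall $H\subset Q^-(\gamma)$ whose closed past side contains $Q^-(\gamma)$ and has compact slices.
\end{lemma}
\begin{proof}
Let $Q=Q^-(\gamma)$. Let $A$ be the union of $Q_0$ and the relatively compact components of $S\setminus Q_0$. This set is compact. Lemma~\ref{lem:ray} gives a past ray $\sigma$ from $\partial A\subset Q_0$ with $I^+(\sigma)\cap A=\emptyset$. Then no timelike curve runs from $\sigma$ to $Q$. Indeed, by persistence, we could prolong it to one which crosses $S$ in $I^+(\sigma)\cap Q_0$.

So $\sigma$ continues within $Q$ to a line $\eta$, and $H=H(\eta)\subset Q\cap Q^+(\sigma)$ is a wall avoiding $I^-(\gamma)$. The connected set $I^-(\gamma)\supset I^-(\eta)$ lies on its past side. Its future side contains $I^+(\sigma)_0$, and hence a component of $S\setminus Q_0$ which is not relatively compact. As $H$ is not essential, the closed past side has compact slices.
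\end{proof}

\begin{lemma}\label{lem:noncompact}
Let $P$ be minimal spanning for some $(E_1,E_2)$. Let $x'\in\Int P$ and $x\in I^-(x')$, and choose $(X,Y,K)$ and $T$ for $x'$ as in Lemma~\ref{lem:escape}. Then there is a ray $\gamma$ from $x$ or $x'$ which escapes into $X$ and for which $Q^-(\gamma)_0$ is non-compact. The same holds for $Y$.
\end{lemma}
\begin{proof}
Suppose not. Note that \eqref{eq:cut} holds for both $x$ and $x'$. Let $\gamma$ be any ray from $z\in\{x,x'\}$ which escapes into $X$. Let $H$ be the wall from Lemma~\ref{lem:compact}, and let $B$ be its closed past side.

We claim that $z\in H$. Since $H_T\subset X$, the triple $(X\cup B_T,Y\setminus B_T,K\setminus B_T)$ is a partition. So $P_T$ meets $K\setminus B_T$. By \eqref{eq:cut}, a timelike curve from $z\in B$ leaves $B$. But $H$ avoids $I^+(z)$, so $z\in H$.

Apply this to a ray from $x'$, and call the result $H'$ and $B'$. Then $x\in I^-(H')$. By Lemma~\ref{lem:walls}(1), $H'\cap\{t\geq T'\}\subset I^+(x)$ for some $T'\geq T$. We repeat the construction in Lemma~\ref{lem:escape} for $x$, now with $C=J^+(x)_t\cup B'_t$. The resulting curves end outside $B'$ and avoid $I^+(x)$, so they lie outside $B'$ from time $T'$ on. We obtain a ray $\gamma$ from $x$ which escapes into $X$ and leaves $B'$. Let $H\ni x$ and $B$ belong to this ray.

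The ray $\gamma$ is not a generator of $H'$, so it crosses $H'$ transversally into $I^+(H')$. By the dual of Lemma~\ref{lem:walls}(1), $H'_s\subset\Int B_s$ for very negative $s$. Then $H_s$ is disjoint from $H'_s$. The generator of $H$ through $x$ lies in $\Int B'$ at time $s$, so $H_s\subset\Int B'_s$ by connectedness. Hence $B_s\cup B'_s$ is compact and open in $S$, which is impossible.
\end{proof}

We now fix the objects for the rest of the proof. Let $P$ be minimal spanning for $E_1=\{e_1\}$ and $E_2$ the set of all other ends. We apply Lemma~\ref{lem:noncompact} to both sides, with $t(x)>0$, and call the resulting past sets $Q^X,Q^Y\subset P$. Then $Q^X_0$ accumulates at $e_1$ and at no other end. The set $Q^Y_0$ accumulates at some end $e_2\neq e_1$, but not at $e_1$. We set
\[
Q:=Q^X\cup Q^Y,\qquad a:=\min(1,\max(0,t_Q)),\qquad A:=Q_0.
\]
As both past sets contain $I^-(x)$, the open set $\{a>0\}$ is connected. Its closure is $A$, and it accumulates at $e_1$ and $e_2$. Finally, let $F$ be a minimal closed \emph{future} set spanning $(\{e_1\},\{e_2\})$.

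\subsection{Separating the past set from the future set}

\begin{lemma}\label{lem:disjoint}
The interiors of $P$ and $F$ are disjoint.
\end{lemma}
\begin{proof}
Suppose not. The dual of Lemma~\ref{lem:noncompact} gives $x\in\Int P$, a past ray $\sigma$, and a partition $(X',Y',K')$ for $(\{e_1\},\{e_2\})$ such that $G=Q^+(\sigma)$ has the following properties. It contains $I^+(x)$, the slice $G_0$ is non-compact, and $G_t\subset Y'$ for $t\leq-T$. Enlarging $T$, we choose a partition $(X,Y,K)$ for $P$ which satisfies \eqref{eq:cut}. As $e_1$ is the only end in $X$, the set $X\cap Y'$ is relatively compact.

For every $s$, the set $G$ avoids $(-\infty,s]\times N_r$ for some $r$. Let $U$ be the component of $M\setminus G$ containing these sets. Then $I^-(\overline U)\subset U$, and $\overline U$ avoids $I^+(\sigma)\supset I^+(x)$.

For $t\geq T$, the set $O=U_t\cap X$ is a neighborhood of $e_1$ with compact boundary. So $P_t$ meets $\partial O$. By \eqref{eq:cut}, it does so outside $K$, hence at a point of $X\cap\partial U_t\subset G_t$. The past ray in $\partial G$ from this point stays in $P\cap\overline U$. It therefore lies over $X$ at time $T$, and over $Y'$ at time $-T$. Every causal curve with these two properties meets the compact set
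\[
C=[-T,T]\times\big(K\cup\overline{X\cap Y'}\big).
\]
As $t\to\infty$, we obtain a line $\eta\subset G\cap P\cap\overline U$. Then $H=H(\eta)$ also lies in $G\cap P\cap\overline U$. So $H_{-T}\subset Y'$, and $H_T\subset X$ by connectedness. All generators meet $C$, so $H$ is a wall.

The connected sets $U\supset I^-(\eta)$ and $I^+(\sigma)\supset I^+(\eta)$ avoid $H$ and lie on opposite sides of it. Neither has a relatively compact slice at time $0$. So $H$ is essential, a contradiction.
\end{proof}

We call a connected subset of $S$ \emph{long} if it accumulates at $e_1$ and at some other end.

\begin{lemma}\label{lem:long}
Let $\mathcal W\subset S$ be a properly embedded surface without long components. Then,
\begin{enumerate}[(1)]
\item Some compact set $K$ disjoint from $\mathcal W$ separates $e_1$ from all other ends,
\item If $\mathcal W$ avoids $\{a>0\}$ and $F_{-1}$, then some path in $S\setminus\mathcal W$ joins these two sets.
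\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal W_1$ be the union of the components which accumulate at $e_1$ or lie in $N$. Let $\mathcal W_2$ be the rest. Only finitely many components meet $\partial N$. So $\mathcal W_2$ avoids some $N_r$, and $\mathcal W_1\setminus N$ is relatively compact. Choose a relatively compact open set $D$ containing the closure of $(\mathcal W_1\setminus N)\cup(N\setminus N_r)$.

The closed sets $\mathcal W_1\cup N_r$ and $\mathcal W_2\cup(S\setminus(N\cup D))$ are disjoint. We take disjoint open neighborhoods of them and let $K$ be the complement of their union. This proves (1).

Suppose (2) fails. Let $f:S\setminus\mathcal W\to\Z_2$ vanish on the component containing $\{a>0\}$ and equal $1$ elsewhere. We discard the components of $\mathcal W$ across which $f$ does not jump. By \eqref{eq:mod2}, there is $f_2$ which jumps exactly across $\mathcal W_2$ and vanishes on $N_r$. Then $f_1=f+f_2$ extends to a locally constant function on $S\setminus\mathcal W_1$.

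The set $\{a>0\}$ is connected and meets $N_r$, so $f_1=f_2=0$ on it. As it accumulates at $e_2$, we get $f_1=0$ near $e_2$. On the other hand, $f_1=1$ on $F_{-1}\cap N_r$. Hence the function which equals $1$ on $N_r$ and $f_1$ elsewhere is continuous on the closed set $F_{-1}\cup(S\setminus D)$. Disjoint open neighborhoods of its two level sets give a partition for $(\{e_1\},\{e_2\})$ whose compact part avoids $F_{-1}$. This is impossible, as $F$ spans.
\end{proof}

\subsection{A conformal perturbation}

\begin{proof}[Proof of Proposition~\ref{prop:wall}]
\emph{Step 1: A smooth barrier.} Write $F=\{t\geq t_F\}$, and let $b'$ be the truncation of $-t_F$ to $[0,1]$. By Lemma~\ref{lem:disjoint}, $ab'=0$. By Lemma~\ref{lem:support} and its dual, Proposition~\ref{prop:jang} applies to $a,b'$ and $q=C\cdot(a-b')$, for a large continuous function $C$. We obtain an open set $\Omega_0\supset F_{-1}$ disjoint from $A$. Its boundary is marginal, hence smooth.

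Let $b$ be the truncation to $[0,1]$ of a smooth defining function of $\Omega_0=\{b>0\}$ which has no critical values in $[0,1]$. There is a continuous $C_0\geq1$ such that $\theta[-b]\leq C_0b$ where $0<b<1$, and such that $a$ has controlled supports with $\theta[\varphi]\geq-C_0a$ where $0<a<1$. We set $q_0=8C_0(a-b)$.

We fix $\Lambda$ such that $\Omega_0$ is $\Lambda$-minimizing. We take it so large that it also serves in Proposition~\ref{prop:jang}(3) for $a,b$ and all sufficiently small compactly supported perturbations of $(h,k,q_0)$. Here $h$ and $k$ are perturbed smoothly, and $q_0$ uniformly.

\emph{Step 2: The surfaces touching $A$.} Let $\mathcal O$ be the family of all $\Lambda$-minimizing open sets which are disjoint from $A$ and have marginal boundary. It contains $\Omega_0$ and is compact by (F1). So
\[
Z:=A\cap\bigcup_{\Omega\in\mathcal O}\partial\Omega
\]
is closed. Let $\Omega\in\mathcal O$, and let $W$ be a component of $\partial\Omega$ which meets $A$. By Lemma~\ref{lem:max}, $W$ lies in $Q^X_0$ or in $Q^Y_0$. So $W\subset Z$, and $W$ is not long.

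The normal null geodesics from $W$ lie in $Q$, and their projections fill a one-sided collar of $W$. So $a>0$ in this open collar, while the other side of $W$ lies in $\Omega$. Thus $A\cap\{a=0\}$, which contains $Z$, coincides with $W$ near $W$. We conclude that $Z$ is a properly embedded surface without long components.

Let $K$ be given by Lemma~\ref{lem:long}(1) for $Z$. Then every long set meets $K$. Let $V$ be the component of $S\setminus(Z\cup\Omega_0)$ containing $\{a>0\}$. It is a manifold whose boundary lies in $\partial\Omega_0$, and $K\cap V$ is compact.

\emph{Step 3: The perturbation.} We construct $w\in C_c^\infty(S\setminus Z)$ such that
\begin{equation}\label{eq:w}
\Delta w\geq(|k|+1)|\nabla w|\ \text{ on }\{a=0\},\qquad\partial_\nu w\geq0\ \text{ on }\partial\Omega_0,
\end{equation}
where each inequality is strict at those of its points which lie in $K\cap V$.

Let $p\in K\cap V\cap\{a=0\}$. If $p\notin\partial\Omega_0$, choose a smoothly embedded closed ball in $\Int V$ which has $p$ in its interior and its center in $\{a>0\}$. If $p\in\partial\Omega_0$, choose a ball in $V$ with center in $\{a>0\}$ which touches $\partial\Omega_0$ only at $p$. Then move it slightly, so that $p$ becomes an interior point.

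Let $\phi=1-|x|^2$ in the coordinates of the ball. Its only critical point lies in $\{a>0\}$, and $\partial_\nu\phi>0$ wherever the ball meets $\partial\Omega_0$. Put $w_p=e^{-\lambda/\phi}$ inside the ball and $w_p=0$ outside. Then
\[
|\nabla w_p|=\frac{\lambda}{\phi^2}|\nabla\phi|\,w_p,\qquad
\Delta w_p=\Big[\Big(\frac{\lambda^2}{\phi^4}-\frac{2\lambda}{\phi^3}\Big)|\nabla\phi|^2+\frac\lambda{\phi^2}\Delta\phi\Big]w_p .
\]
So for large $\lambda$, the function $w_p$ satisfies \eqref{eq:w}, strictly inside the ball. By compactness, a finite sum of these functions is the desired $w$.

For small $\delta>0$, let $u=-\delta w$, and consider the data $\tilde h=e^{2u}h$, $\tilde k=e^uk$. The metric $\tilde h$ is complete, and
\[
\tilde\mu=e^{-2u}(\mu-2\Delta u-|\nabla u|^2),\qquad|\tilde J|_{\tilde h}=e^{-2u}|J+2k(\nabla u,\cdot)|,\qquad\tilde\theta=e^{-u}(\theta+2\partial_\nu u).
\]
Once $\delta|\nabla w|\leq1$, it follows from \eqref{eq:w} that
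\begin{equation}\label{eq:strict}
\tilde\mu\geq|\tilde J|\ \text{ on }\{a=0\},\qquad\tilde\theta\leq0\ \text{ on }\partial\Omega_0,
\end{equation}
again strictly at points of $K\cap V$.

\emph{Step 4: The perturbed surface.} The compact set $E=A\cap\supp w$ avoids $Z$, and hence avoids $\overline{\Omega_0}$. Let $\omega_\delta:S\to[0,1]$ be continuous, equal to $1$ on $E$, and supported within distance $\delta$ of $E$. We set
\[
q_\delta=q_0+C_1\delta\,\omega_\delta,
\]
where the constant $C_1$ is large in terms of $w$.

For small $\delta$, Proposition~\ref{prop:jang} applies to $(\tilde h,\tilde k)$ and $a,b,q_\delta$. Indeed, on $\{a>0\}$, the error $2\partial_\nu u$ is $O(\delta)$ and is supported in $E$. On $\{0<b<1\}$, it is at most $O(\delta b)$, by \eqref{eq:w}. We obtain $\Lambda$-minimizing sets $\Omega_\delta\supset\Omega_0$ disjoint from $A$, with $\tilde\theta=-C_1\delta\,\omega_\delta$ on the boundary.

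All limits of $\Omega_\delta$ as $\delta\to0$ belong to $\mathcal O$, so their boundaries avoid $E$. Hence we can fix $\delta$ so small that $\partial\Omega_\delta$ avoids $\supp\omega_\delta$. Then $\partial\Omega_\delta$ is smooth and marginal for the perturbed data.

Suppose a component of $\partial\Omega_\delta$ meets $A$. The data are unperturbed near every contact point. So by Lemma~\ref{lem:max}, the component lies in $Q_0^X$ or $Q_0^Y$, and it is not long. If it meets $Z$, it is a component of $Z$, by the local description in Step 2.

\emph{Step 5: The contradiction.} Let $\mathcal W$ be the union of $Z$ and the components of $\partial\Omega_\delta$ which lie in $V$. It is a properly embedded surface avoiding $\{a>0\}$ and $F_{-1}$. A path in $S\setminus Z$ from $\{a>0\}$ to $F_{-1}\subset\Omega_0$ first meets $\partial\Omega_\delta$ at a point of $V$. The component through this point avoids $Z$ and $\Omega_0$, so it lies in $V$. Thus $\mathcal W$ separates $\{a>0\}$ from $F_{-1}$. By Lemma~\ref{lem:long}(2), some component $W\subset V$ of $\partial\Omega_\delta$ is long.

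By Step 4, $W$ avoids $A$. It meets $K$, as it is long. If $W$ touched $\partial\Omega_0$, it would be a component of $\partial\Omega_0$, by \eqref{eq:strict} and the strong maximum principle. This is impossible since $\tilde\theta<0$ on $\partial\Omega_0\cap K\cap V$. So $W$ avoids $\supp q_\delta$, and Proposition~\ref{prop:jang}(4) applies to it.

Now $W$ is complete and has at least two ends. By \eqref{eq:strict}, the function $\tilde\mu-|\tilde J|$ is non-negative on $W$ and positive on $W\cap K$. This contradicts (F3).
\end{proof}

\subsection{Back from the cover}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Assume that (a) fails, and let $\widehat S$, $\widehat N$ and $\Gamma$ be as in Lemma~\ref{lem:cover}. By Propositions~\ref{prop:wall} and~\ref{prop:split}, the corresponding cover of $M$ is a null cylinder. So $\widehat S\cong\R\times\Sigma'$, where the leaves $\{s\}\times\Sigma'$ all have the same diameter. It remains to show that the degree is at most two.

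Let $N'\neq\widehat N$ be another component of the preimage of $N$. As $S$ is complete, $N'$ has points arbitrarily far from $\partial N'$. So its interior contains a divergent sequence of leaves, and these tend to the end opposite to $\widehat N$. The connected set $\partial N'$ avoids these leaves and $\widehat N$, hence it is compact. Thus $N'$ is a finite cover of $N$ and a neighborhood of the second end. In particular, there is only one such $N'$, and $\Gamma$ has finite index.

As $N'$ contains a leaf, $\pi_1(N')\to\pi_1(\widehat S)$ is onto. So the conjugate of $\Gamma$ which corresponds to a base point in $N'$ is contained in $\Gamma$. Having the same finite index, it equals $\Gamma$. Hence $N'\to N$ has degree one, and the cover has degree two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Here $\widehat S$ is the universal cover. In case (a), $S$ is a closed simply connected manifold minus a point. In case (b), $\widehat S\cong\R\times S^2$. Then either $S=\widehat S$, or, by the preceding proof, $S$ is a closed manifold with fundamental group $\Z_2$ minus a point. By Perelman's theorem \cite{MT}, these closed manifolds are $S^3$ and $\R P^3$.
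\end{proof}

\section{Examples}\label{sec:examples}

The following examples explain the form of the hypotheses and the conclusions.

\subsection{Why completeness in both time directions?}

The classical theorem needs only one time direction, since the trapped surface selects it. Without such a surface, one direction is not enough.

\begin{example}\label{ex:half}
Let $(S,h)$ be the hyperbolic complement of the Borromean rings, which is complete and has three tame ends. Let $g=-dt^2+r(t)^2h$ on $(0,\infty)\times S$, with $r=t+\sqrt t$. This spacetime is globally hyperbolic, and it is future null complete as $\int^\infty r\,dt=\infty$. Its density $\rho$ and pressure $p$ satisfy
\[
r^2(\rho+p)=2(r'^2-1)-2rr''>0,\qquad r^2(\rho-p)=4(r'^2-1)+2rr''>0 .
\]
So the dominant energy condition and the null generic condition both hold.
\end{example}

\subsection{Why null cylinders?}

\begin{example}
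The product of the Minkowski plane with a round sphere is complete and satisfies the dominant energy condition. It is a null cylinder. So the generic condition cannot be omitted from Corollary~\ref{cor:generic}. Its quotient by $(t,x,\omega)\mapsto(t,-x,-\omega)$ has Cauchy surface $\R P^3$ minus a point. So the double cover in Theorem~\ref{thm:rigid} is needed. Together with Minkowski space, these examples realize all cases of Corollary~\ref{cor:sphere}.
\end{example}

\subsection{Why not simply connected?}

\begin{example}
The flat spacetime $\R^{1,2}\times S^1$ is complete. Its Cauchy surface is an open solid torus, whose end carries the topology. So for a general tame end, surjectivity of $\pi_1(N)\to\pi_1(S)$ cannot be improved to simple connectivity of $S$.
\end{example}

\subsection{Why minimal past sets?}

\begin{example}
Let $g=-dt^2+\cosh^2t\,d\phi^2+dx^2$ on $\R\times S^1\times\R$. The closed past of the observer $\phi=x=0$ is
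\[
\Big\{\operatorname{dist}_{S^1}(\phi,0)\leq\int_t^\infty\frac{ds}{\cosh s}\Big\}.
\]
It spans the two ends, but it is not the whole spacetime. No point with $t>0$ has a whole circle $\{t',x'\text{ constant}\}$ in its future. So \eqref{eq:cut} fails if $P$ is replaced by $M$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{AEM} L. Andersson, M. Eichmair, J. Metzger, \emph{Jang's equation and its applications to marginally trapped surfaces}, arXiv:1006.4601.

\bibitem{AMS} L. Andersson, M. Mars, W. Simon, \emph{Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes}, Adv. Theor. Math. Phys. 12 (2008).

\bibitem{AM} L. Andersson, J. Metzger, \emph{The area of horizons and the trapped region}, Comm. Math. Phys. 290 (2009).

\bibitem{BEE} J. Beem, P. Ehrlich, K. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{BC} P. B\'erard, P. Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. 30 (2014), arXiv:1111.5928.

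\bibitem{BS} A. Bernal, M. S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006).

\bibitem{BR} M. Braun, C. Rotolo, \emph{A synthetic Gannon--Lee incompleteness theorem}, arXiv:2602.14246.

\bibitem{CG} J. Cheeger, D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{CEM} O. Chodosh, M. Eichmair, V. Moraru, \emph{A splitting theorem for scalar curvature}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{CS} I. P. Costa e Silva, \emph{On the Gannon--Lee singularity theorem in higher dimensions}, Class. Quantum Grav. 27 (2010).

\bibitem{Eic} M. Eichmair, \emph{The Plateau problem for marginally outer trapped surfaces}, J. Differential Geom. 83 (2009).

\bibitem{FCS} D. Fischer-Colbrie, R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980).

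\bibitem{FSW} J. Friedman, K. Schleich, D. Witt, \emph{Topological censorship}, Phys. Rev. Lett. 71 (1993).

\bibitem{Gal} G. Galloway, \emph{Maximum principles for null hypersurfaces and null splitting theorems}, Ann. Henri Poincar\'e 1 (2000).

\bibitem{Gal2} G. Galloway, \emph{Rigidity of marginally trapped surfaces and the topology of black holes}, Comm. Anal. Geom. 16 (2008).

\bibitem{GL1} G. Galloway, E. Ling, \emph{The codimension 2 null cut locus with applications to spacetime topology}, arXiv:2205.11391.

\bibitem{GL2} G. Galloway, E. Ling, \emph{Rigidity aspects of Penrose's singularity theorem}, arXiv:2402.11315.

\bibitem{GS} G. Galloway, R. Schoen, \emph{A generalization of Hawking's black hole topology theorem to higher dimensions}, Comm. Math. Phys. 266 (2006).

\bibitem{Gan} D. Gannon, \emph{Singularities in nonsimply connected space-times}, J. Math. Phys. 16 (1975).

\bibitem{GM} D. Gromoll, W. Meyer, \emph{On complete open manifolds of positive curvature}, Ann. of Math. 90 (1969).

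\bibitem{HE} S. Hawking, G. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{HM} B. Hua, F. M\"unch, \emph{Every salami has two ends}, arXiv:2105.11887.

\bibitem{Lee} C. W. Lee, \emph{A restriction on the topology of Cauchy surfaces in general relativity}, Comm. Math. Phys. 51 (1976).

\bibitem{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013).

\bibitem{Mag} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{Min} E. Minguzzi, \emph{A Cauchy Busemann function approach to the geometry of cosmological spacetimes with applications to Bartnik's conjecture}, arXiv:2610.17092.

\bibitem{MCS} E. Minguzzi, I. P. Costa e Silva, \emph{A note on causality conditions on covering spacetimes}, arXiv:2005.02918.

\bibitem{MT} J. Morgan, G. Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Amer. Math. Soc., 2007.

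\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.

\bibitem{Pen} R. Penrose, \emph{Gravitational collapse and space-time singularities}, Phys. Rev. Lett. 14 (1965).

\bibitem{Bar} \emph{Proof of Bartnik's cosmological splitting conjecture}, preprint, arXiv:2612.21104.

\bibitem{SS} B. Schinnerl, R. Steinbauer, \emph{A note on the Gannon--Lee theorem}, arXiv:2101.04007.

\bibitem{SY} R. Schoen, S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).

\bibitem{ShS} Z. Shen, C. Sormani, \emph{The codimension one homology of a complete manifold with nonnegative Ricci curvature}, Amer. J. Math. 123 (2001).

\end{thebibliography}

\end{document}
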